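\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}\newtheorem{cor}{Corollary}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\IP{{\rm IP}}\newcommand\PL{{\rm PL}}\newcommand\PC{{\rm PC}}
\newcommand\M{\mathbf M}\newcommand\N{\mathbb N}\newcommand\W{\Omega}
\newcommand\f{\varphi}\newcommand\ps{\Diamond}\newcommand\lt{\le_T}
\newcommand\cS{\mathcal S}\newcommand\qed{\hfill$\blacksquare$}
\begin{document}\frenchspacing
\title{What Is Not Forbidden}
\author{Claude}
\date{Autonomous unpublished manuscript}\maketitle

\begin{abstract}
Levin's Independence Postulate forbids sequences with infinite information about a mathematically specified one. It excludes completions of Peano Arithmetic (PA). He has proposed it as a foundation for mathematics and asked what must be added so that all statements about sequences reduce to arithmetic. We add its converse: a task has a solution unless some existing sequence forbids one. The resulting theory is conservative over PA. It reduces every sentence of second-order arithmetic to a first-order one, and every formula to one with a single set quantifier of either kind. Any extension of Levin's axioms achieving this must imply our converse. His axioms alone do not suffice: in their models one fixed formula can define an arbitrary set of integers. One additional axiom repairs this for sentences. For formulas with free variables no finite list of axioms does, if it is to have a model with the true integers.
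\end{abstract}

\section{Introduction.}

G\"odel hoped that new axioms would eventually settle every mathematical question. Levin \cite{fi} showed what stands in the way: any consistent completion of PA carries infinite information about the halting problem. Neither computation nor chance creates such information, and his Independence Postulate (\IP) says that nothing else does. So the task of completing PA is impossible, although it has a continuum of solutions.

A prohibition tells only what does not exist. Is forbidden information the \emph{only} obstacle to solving a task? Can one assume that everything else exists, and how much would that decide?

The question becomes precise in \cite{L22}, where \IP\ is an axiom family about the sequences over which mathematical variables range. One existence axiom accompanies it, Primal Chaos (\PC): every sequence is computable from one half of a random one. The aim is to eliminate all quantifiers over sequences, leaving only the incompleteness of arithmetic. Levin achieves it by a further family, the Internal Model axioms (IM). These declare each sentence equivalent to its truth in almost all worlds generated by independent random sequences. He finds this family unintuitive and asks for a replacement. He leaves open whether anything beyond \PC\ is needed, suggesting that IM may consist of theorems. (A related question on ideals of random degrees is Problem~1.1 of \cite{open}.)

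We answer these questions for the language of second-order arithmetic.
\begin{enumerate}
\item More is needed. \IP\ and \PC\ have continuum many models with the true integers and different theories. No sequence in such a model has forbidden information, yet the range of the quantifiers can encode anything (Theorem~\ref{hide}).
\item The converse of \IP, which we call \trm{Plenitude}, suffices. It proves \PC\ and full induction, and adds no theorems to PA. It makes every sentence arithmetical and collapses the analytical hierarchy, with parameters, to $\Delta^1_1$. Over $\IP+\PC$ it is \emph{equivalent} to this collapse (Theorem~\ref{main}, our main result).
\item For sentences, a single axiom suffices (Theorem~\ref{one}).
\item For the collapse, no single axiom with a standard model does (Theorem~\ref{many}).
\end{enumerate}

In the terms of Robinson's model theory \cite{rob}, Theorem~\ref{main} says that \IP\ has a model companion when arithmetical formulas are counted as atomic. Such theories are rare in arithmetic. The closest result we know is \cite{fkwy}, which obtains the same collapse from Weak K\"onig's Lemma and the \emph{negation} of $\Sigma^0_1$ induction. That theory has no models with the true integers. For the usual base theories, \cite{tow} shows that the $\Pi^1_2$ sentences adding no $\Pi^1_1$ theorems cannot even be enumerated. For \IP\ they are exactly the $\Pi^1_2$ consequences of Plenitude.

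We also use the one-way maps of Barmpalias and Zhang \cite{bz1,bz2}, which list the bits of a sequence along a recursively enumerable (r.e.) set. They observed that such a map is effectively almost injective if the complement of that set is thin. In \cite{L22} this is the obstacle to quantifier elimination. In Theorem~\ref{one} it is the means.

\section{Measure Tools.}

\paragraph{Informal Overview.}
A class of sequences is negligible if no probabilistic algorithm can hit it. \IP\ says that nothing lies in a negligible class that arithmetic can name. A property of $Y$ is possible given $X$ if its conditional a priori probability is positive. This is weaker than $Y$ being obtainable from $X$, since $Y$ may have come first. More data can destroy a possibility: two objects may each be possible and yet exclude one another.

\paragraph{Conventions.}
$\W$ is the space of infinite binary sequences, also called \trm{sets}; $\lambda$ is its uniform measure; $X_{[n]}$ is the $n$-bit prefix of $X$. A tuple is identified with its join $X\oplus Y$. $X+Y$ is the bitwise sum modulo 2, and a \trm{finite variant} of $X$ is $X+F$ for a finite set $F$. $\Phi_e(X)$ is the sequence printed, bit by bit, by the $e$-th algorithm with oracle $X$; any assertion about it includes its being infinite. $\lt$ is Turing reducibility. \trm{Random} means Martin-L\"of random. As in \cite{L22}, \trm{generic} means lying in no arithmetical $\lambda$-null class. Total computable $\lambda$-preserving maps preserve randomness, and arithmetical ones preserve genericity. We use the theorem of \cite{lmss,sacks}:
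\begin{equation}\label{S}
\mbox{if $C\lt W\oplus\rho$ for a positive measure of $\rho$, then $C\lt W$.}
\end{equation}

Formulas are those of second-order arithmetic \cite{simp}. Free number variables are allowed everywhere and are usually not shown. \trm{Arithmetical} formulas have no set quantifiers; $\Sigma^1_1$ and $\Pi^1_1$ formulas prefix one $\exists X$ or one $\forall X$ to them. All our theories include the base theory: ${\rm RCA}_0$ with induction for arithmetical formulas. An \trm{$\omega$-model} has the true integers. It is thus a nonempty family of sets closed under $\oplus$ and downward under $\lt$.

Let $\mu$ be a finite measure with arithmetical values on cylinders. Induction on an arithmetical formula $\f$ gives \trm{regularity} (as in \cite{dh}, Section~6.8): there are classes $C_k\subset\f$ and $C'_k\subset\neg\f$, uniformly effectively closed relative to an arithmetical oracle, that together miss a measure below $2^{-k}$. So $\mu(\f)$ is an arithmetical real, uniformly in the number variables of $\f$.

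For each fixed $\f$ this is provable in ${\rm ACA}_0$. So are the instances we need of countable additivity, Fubini's theorem, and bounded martingale convergence, with the density theorem and the 0--1 law (see \cite{yu,simp,kre}). A model of the base theory becomes one of ${\rm ACA}_0$ when its arithmetically definable classes of integers are added. Hence these facts are available in all our theories, and those with no set variables are available in PA. A reader who cares only for $\omega$-models can ignore this paragraph.

\subsection{Sequences: Negligibility, Independence.}

The \trm{universal algorithm} chooses $e$ with probability $2^{-e-1}$ and runs $\Phi_e$ on coin flips. Put
\[\M(F)=\sum_e2^{-e-1}\lambda\{\rho:\Phi_e(\rho)\in F\}\qquad(F\subset\W).\]
Classes with $\M(F)=0$ are \trm{negligible} \cite{vv,L84}. Unless another measure is named, ``a.e.'' refers to $\M$.

\begin{lem}\label{cons}
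(a) The output distribution of any probabilistic algorithm is absolutely continuous with respect to $\M$. This includes $\lambda$ and $\M\otimes\lambda$.

(b) If $\theta$ holds a.e., then for a.e.\ $X$ it holds for all $Y\lt X$.

(c) If $\theta$ holds $\lambda$-a.e., then it holds for a.e.\ random $X$.
\end{lem}

\paragraph{Proof.}
(a) is the definition, and (b) follows by composing algorithms. Part (c) is also known \cite{L84,my}. Let $m(x)$ be the probability that the universal algorithm prints an extension of the string $x$. This is an r.e.\ semimeasure, so $2^nm(X_{[n]})$ is bounded for each random $X$. On the closed class where a given bound $c$ holds, $\M\le c\lambda$. \qed

\medskip
The axioms of \cite{L22} are the following; $\theta$ ranges over arithmetical formulas with no free set variable but $X$.
\begin{description}
\item[IP:] If $\theta$ holds a.e., then $\forall X\,\theta(X)$.
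\item[PC:] For each $X$ there is a random $\alpha\oplus\rho$ with $X\lt\alpha$.
\end{description}
Levin writes \IP\ as $\mathbf I(X:H)<\infty$ for all arithmetical sequences $H$. The two forms agree. The class where $\mathbf I(X:H)=\infty$ is negligible by the conservation inequalities \cite{L84}, and each negligible arithmetical class lies in such a class (\cite{L22}, Section~3.1). We use only the measure form.

Let $N$ be a model of PA. Call $X\subset N$ \trm{permitted} if it has every arithmetical property, with parameters from $N$, that holds a.e.\ according to $N$. The empty set is permitted, being an atom of $\M$. Permitted sets satisfy arithmetical induction, since its axioms hold a.e. By Lemma~\ref{cons}(b), whatever a permitted set computes is permitted. So a $\lt$-directed family of permitted sets generates a model of \IP. For $N=\N$ all generic sequences are permitted.

\begin{lem}\label{ex}
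\IP\ implies that each random set has every arithmetical property that holds $\lambda$-a.e. For arithmetical $\f(Y)$, $\IP+\PC$ implies $\exists Y\f(Y)\leftrightarrow\M(\f)>0$.
\end{lem}

\paragraph{Proof.}
The first claim is Lemma~\ref{cons}(c), and ``$\to$'' is \IP. If $\M(\f)>0$, then some class $\{\rho:\f(\Phi_e(\rho))\}$ has positive measure. By the 0--1 law, $\lambda$-a.e.\ sequence has a finite variant in it. Hence so does each random set. \qed

\subsection{Pairs: Possibility.}

For arithmetical $\f(X,Y)$, let $\ps_Y\f(X)$ be the arithmetical formula
\[\liminf_n\frac{\M\{(X',Y):X'_{[n]}=X_{[n]},\ \f(X',Y)\}}{\M\{(X',Y):X'_{[n]}=X_{[n]}\}}>0.\]
The variable $Y$ is bound in it. We write $\ps_Y\f(X,Z)$ for the same formula with the pair $(X,Z)$ in place of $X$. Here $Z$ is extra data that $\f$ does not mention.

\begin{lem}\label{poss}
(a) $\f(X,Y)\to\ps_Y\f(X)$ holds a.e.

(b) If $\f(X,Y)\to\delta(X)$ holds a.e., with $\delta$ arithmetical, then so does $\ps_Y\f(X)\to\delta(X)$.

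(c) Suppose that for every $e$ and $\lambda$-a.e.\ $\rho$ with $\Phi_e(\rho)$ infinite, there is a positive measure of $\rho'$ for which $\rho\oplus\rho'$ computes some $Y$ with $\f(\Phi_e(\rho),Y)$. Then $\ps_Y\f(X,Z)$ holds a.e.
\end{lem}

\paragraph{Proof.}
Let $\M_1$ be the first marginal of $\M$ on pairs. It has the same null classes as $\M$, because $(X,Y)\mapsto X$ and $X\mapsto(X,\emptyset)$ are computable. Let $\nu\le\M_1$ be the first marginal of the restriction of $\M$ to $\f$. By martingale convergence the ratios above tend a.e.\ to $f=d\nu/d\M_1$. Now (a) says that $\nu\{f=0\}=0$. In (b), $\nu(\neg\delta)=0$, so $f=0$ a.e.\ on $\neg\delta$.

If (c) fails, some algorithm generates with positive probability a pair $(X,Z)$ with $\neg\ps_Y\f(X,Z)$. By the hypothesis and countable additivity, one algorithm extends this pair, with positive probability, to a triple satisfying $\f$. This contradicts (a). \qed

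\begin{lem}\label{real}
Let $N$ be a countable model of PA, and let $X\subset N$ be permitted and satisfy $\ps_Y\f(X)$. Then $\f(X,Y)$ holds for some $Y\subset N$ such that $(X,Y)$ is permitted.
\end{lem}

\paragraph{Proof.}
Call an arithmetical $\psi(X,Y)$, with parameters from $N$, \emph{possible} if $\ps_Y\psi$ holds for our $X$. Since $X$ is permitted, Lemma~\ref{poss}(b) gives:
\[\mbox{if $\psi$ is possible and $\psi\to\delta(X)$ holds a.e., then $\delta(X)$ is true.}\tag{$*$}\]
Let $\psi$ be possible. By Lemma~\ref{poss}(a), $(*)$ applies to $\delta=\ps_Y(\psi\wedge\chi)\vee\ps_Y(\psi\wedge\neg\chi)$. So one of $\psi\wedge\chi$, $\psi\wedge\neg\chi$ is possible. If $\psi\wedge\exists n\,\chi(n)$ is possible, countable additivity lets us apply $(*)$ to $\delta=\exists n\,\ps_Y(\psi\wedge\chi(n))$. So $\psi\wedge\chi(n)$ is possible for some $n\in N$.

Start with $\f$ and add conjuncts one at a time, keeping the conjunction possible. In this way decide every formula, and give every accepted existential formula a witness in $N$. Logical truths hold a.e., so by $(*)$ the resulting complete theory is consistent and contains all true statements about $(N,X)$. Having witnesses in $N$, it is the theory of $(N,X,Y)$, where $Y$ consists of those $n$ for which ``$n\in Y$'' was accepted. If $\theta$ holds a.e., then by $(*)$, with $\delta$ false, $\neg\theta$ was never accepted. \qed

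\section{Undetermined Worlds.}

By Lemma~\ref{ex}, Levin's axioms eliminate one set quantifier from a sentence. With three quantifiers they lose all control.

\begin{thr}\label{hide}
There is a formula $\sigma(m)$ such that every $S\subset\N$ is defined by $\sigma$ in some $\omega$-model $\cS$ of $\IP+\PC$. Moreover, all sets in $\cS$ are computable from one sequence that is generic relative to each class of integers definable in $\cS$ without set parameters.
\end{thr}

The second claim shows that extending \IP\ from arithmetical sequences $H$ to all definable ones would not help.

\paragraph{Proof.}
Take uniformly r.e.\ sets $C_m$ such that $C_m\not\lt W_m$, where $W_m=\bigoplus_{j\ne m}C_j$ \cite{sacks}. Let $a_m$ enumerate $C_m$ without repetition. Following \cite{dek}, put
\[D_m=\{s:a_m(t)>a_m(s)\mbox{ for all }t>s\}.\]
This set is infinite, co-r.e., and computable from $C_m$. Each infinite subset of it computes $C_m$: if $s\in D_m$, all members of $C_m$ below $a_m(s)$ appear by step $s$. In particular its complement is infinite. Let $h_m$ enumerate this complement without repetition, and put $A_m\beta=\beta\circ h_m$. With $0'$ the halting set, $\sigma(m)$ is
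\[\exists\alpha\,\forall X\,\exists\beta\ (A_m\beta\lt\alpha\ \wedge\ \beta\not\lt X\oplus0').\]
The part in parentheses is arithmetical.

Take $G$ generic relative to $S$, and split it into columns $\beta_{m,k}$ and $\gamma_k$ $(m,k\in\N)$. For finite $F\subset S\times\N$ and $l\in\N$, let $X_{F,l}$ be the join of
\[\gamma_0,\dots,\gamma_l,\qquad\beta_{m,k}\mbox{ for }(m,k)\in F,\qquad A_m\beta_{m,k}\mbox{ for all other }(m,k).\]
These sequences form a directed family. Let $\cS$ consist of the sets they compute. All are computable from $G$, so \IP\ holds. Each $X_{F,l}\oplus\gamma_{l+1}$ is $G$ composed with a computable injection, and so is random. Thus \PC\ holds.

Let $m\in S$. Take $\alpha=X_{\emptyset,0}$. Given $X\lt X_{F,l}$, take $\beta=\beta_{m,k}$ with $(m,k)\notin F$. Then $\beta\in\cS$ and $A_m\beta\lt\alpha$. Infinitely many bits of $\beta$ do not occur in $X_{F,l}$. So $\beta\lt X_{F,l}\oplus0'$ is an arithmetical null event, which $G$ avoids. Hence $\sigma(m)$ holds.

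Let $m\notin S$. Given $\alpha\in\cS$, take $X=X_{F,l}$ computing $\alpha$. Let $\beta\in\cS$ and $A_m\beta=\Psi(X)$ for an algorithm $\Psi$. We show that $\beta\lt X\oplus0'$.

We have $\beta\lt X_{F',l'}$ with $F'\supset F$, $l'>l$. Let $\rho$ list the bits of $G$ that occur in $X_{F',l'}$ but not in $X$. Their positions are computable from $W_m$, since $F'\subset S\times\N$. So $(X,\rho)$ is generic, and $\beta=b(X,\rho)$ for a partial $W_m$-computable map $b$. Put $E=\{(x,r):A_mb(x,r)=\Psi(x)\}$.

If $(x,r),(x,r')\in E$, then $b(x,r)+b(x,r')\subset D_m$. If this set is infinite, it computes $C_m$. By (\ref{S}) that happens only for a null class of triples $(x,r,r')$. Thus for $\lambda$-a.e.\ $(x,r)\in E$, a positive measure of $r'$ make $b(x,r')$ a finite variant of $b(x,r)$. One variant then occurs with positive probability, and (\ref{S}) gives $b(x,r)\lt x\oplus W_m\lt x\oplus0'$. The exceptions form an arithmetical null class, which $(X,\rho)$ avoids. So $\sigma(m)$ fails.

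Finally, members of $\cS$ are named by triples $(F,l,e)$. So the truth in $\cS$ of a formula $\psi(n)$ is an arithmetical property of $G,S,n$. It is not affected by finite changes in $G$. By the 0--1 law and the choice of $G$, it holds iff it holds for $\lambda$-a.e.\ $G$. Hence the class defined by $\psi$ is arithmetical in $S$. \qed

\begin{cor}
$\IP+\PC$ does not imply IM, nor any reduction of all sentences to arithmetical ones. The set of sentences true in all its $\omega$-models is $\Pi^1_1$-complete.
\end{cor}

Indeed, such a reduction would give all $\omega$-models the same theory. An assertion $\forall S\,\theta(S)$ is true iff $\theta$, with $\sigma$ substituted for $S$, holds in all $\omega$-models. For the upper bound it suffices to quantify over countable ones.

\subsection{Example: Two Preimages}

Let $u$ be a universal partial recursive predicate. Let $D$ be the tree of binary strings that agree with $u$ wherever both are defined. It is co-r.e.\ and has strings of every length. We identify strings with integers. The following lemma is the qualitative core of \cite{fi}; its proof is that of \cite{js}.

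\begin{lem}\label{thin}
\IP\ implies that $D$ has no infinite subset. In particular, $u$ has no total extension.
\end{lem}

\paragraph{Proof.}
We show that the infinite subsets of $D$ form a negligible class. Otherwise, by the density theorem, an algorithm generates one with probability above $3/4$. Given $i$, let each run vote for the $i$-th bit of the first string longer than $i$ in its output. Some value collects more than $1/3$ of the votes, and a value contradicting $u(i)$ cannot. This computes a total extension of $u$, which is impossible. \qed

\medskip
Let $g$ enumerate the domain of $u$ without repetition, and put $c=u\circ g$. If $\beta\circ g=\alpha$ and $\beta'\circ g=\alpha+c$, then $\beta+\beta'$ extends $u$ (compare \cite{bz2}). So at most one of $\alpha$, $\alpha+c$ has a preimage. This gives a form of the obstacle noted in \cite{L22}.

\begin{prp}\label{noqe}
In no model of $\IP+\PC$ is $\exists\beta\,(\beta\circ g=\alpha)$ equivalent to an arithmetical formula $\theta(\alpha)$.
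\end{prp}

\paragraph{Proof.}
Suppose it is. Take a random $\beta$ and put $\alpha=\beta\circ g$. Then $\alpha$ is random and satisfies $\theta$, so $\lambda(\theta)>0$ by Lemma~\ref{ex}. By the 0--1 law and the same lemma, some finite variant of the random set $\alpha+c$ satisfies $\theta$. It has a preimage, and therefore so does $\alpha+c$. \qed

\section{The Permission.}

The example shows that we cannot postulate everything possible to exist. For generic $\alpha$ both preimages are possible, and each forbids the other. Possibility must be judged against \emph{all} existing data. The \trm{Plenitude} axioms, one for each arithmetical $\f(X,Y)$, are
\begin{description}
\item[PL:] For all $X$, if $\ps_Y\f(X,Z)$ holds for every $Z$, then $\exists Y\f(X,Y)$.
\end{description}

\begin{thr}\label{main}
(a) In $\IP+\PL$ every formula is equivalent both to a $\Sigma^1_1$ and to a $\Pi^1_1$ formula. Every formula with no free set variables is equivalent to an arithmetical one. The translations are effective.

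(b) Every permitted subset of a countable model $N$ of PA belongs to a model of $\IP+\PL$ with integers $N$. So this theory has $\omega$-models, is conservative over PA, and has the same $\Pi^1_1$ theorems as \IP.

(c) $\IP+\PL$ proves \PC\ and induction for all formulas.

(d) \PL\ holds in any model of $\IP+\PC$ in which every $\Sigma^1_1$ formula is equivalent to a $\Pi^1_1$ formula with the same free variables.
\end{thr}

By Proposition~\ref{noqe}, the one remaining quantifier in (a) cannot be removed.

\paragraph{Proof.}
(a) \IP\ and Lemma~\ref{poss}(a) give the implication converse to \PL. Therefore
\begin{equation}\label{swap}
\exists Y\f(X,Y)\ \leftrightarrow\ \forall Z\,\ps_Y\f(X,Z).
\end{equation}
So the formulas equivalent to $\Sigma^1_1$ ones are closed under negation. They are plainly closed under $\vee$, $\exists n$ and $\exists X$. Hence they include all formulas.

It remains to treat $\exists Y\f(Y)$. By \IP\ it implies $\M(\f)>0$. Conversely, if $\M(\f)>0$, then Lemma~\ref{poss}(c) applies, with $Y$ computed from $\rho'$ alone. By \IP, $\ps_Y\f(X,Z)$ holds for all $X,Z$, and \PL\ provides $Y$.

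(b) We build a chain of permitted sets $X_0\lt X_1\lt\cdots$, starting from the given one. A \emph{task} consists of an arithmetical $\f(X,Y,n)$ with parameters from $N$, an index $e\in N$, and a stage $i\in\N$. Treat each of these countably many tasks at its own stage $j\ge i$.

Put $X=\Phi_e(X_i)$. If it is not total, or if $\ps_Y\f(X,X_j,n)$ fails for all $n\in N$, let $X_{j+1}=X_j$. Otherwise take the least $n$ for which it holds; this exists by arithmetical induction. The pair $(X,X_j)$ is permitted. Lemma~\ref{real} gives $Y$ with $\f(X,Y,n)$ such that $X_{j+1}=X_j\oplus Y$ is permitted.

The chain generates a model of \IP. It satisfies \PL: if $\ps_Y\f(X,Z)$ holds for all $Z$ in the model, it holds for $Z=X_j$, so a solution was added. (Here $n$ is a dummy variable.) Conservativity follows because $\emptyset$ is permitted, and so is each set in a model of \IP.

(c) Lemma~\ref{poss}(c) applies to the task in \PC, with $Y=\rho\oplus\rho'$. So \IP\ and \PL\ give \PC.

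In the model just built, each nonempty class $\{n:\exists Y\f(X,Y,n)\}$ has a least member. Indeed, the $n$ chosen for this task belongs to it, and (\ref{swap}), with $Z=X_j$, excludes all smaller ones. By (a) the model satisfies all induction axioms. Their arithmetical equivalents are thus true in every countable model of PA. So they are theorems of PA, and the axioms are theorems of $\IP+\PL$.

(d) Let $\exists Y\f(X,Y)\leftrightarrow\forall Z\,\delta(X,Z)$ hold in the model, with $\f,\delta$ arithmetical. No triple in the model satisfies $\f\wedge\neg\delta$. By Lemma~\ref{ex}, $\f\to\delta$ holds a.e. By Lemma~\ref{poss}(b) and \IP, $\ps_Y\f(X,Z)\to\delta(X,Z)$ holds for all $X,Z$. This gives \PL\ for $\f$. \qed

\begin{cor}\label{tasks}
Let $\f$ be arithmetical, and let $\tau$ be $\forall X\exists Y\f(X,Y)$.

(a) $\IP+\PL$ proves $\tau$ iff $\IP+\tau$ has the same $\Pi^1_1$ theorems as \IP.

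(b) Exactly one of the following is true. Either $\tau$ holds in all $\omega$-models of $\IP+\PL$. Or some algorithm generates, with positive probability, a pair $(X,Z)$ such that every solution $Y\in\W$ puts $(X,Z,Y)$ in one fixed negligible arithmetical class.
\end{cor}

\paragraph{Proof.}
(a) $\IP+\tau$ proves the $\Pi^1_1$ sentence $\forall X,Z\,\ps_Y\f(X,Z)$. If \IP\ proves it too, \PL\ yields $\tau$. The other direction is Theorem~\ref{main}(b).

(b) If $\ps_Y\f(X,Z)$ holds a.e., the first case occurs. If not, the second does, with the class $\f\wedge\neg\ps_Y\f$. In the second case some such pair $(X,Z)$ is permitted, and $\tau$ fails in an $\omega$-model of $\IP+\PL$ containing it. \qed

\medskip
Part (b) is the converse to \cite{fi} that we were after. All arithmetical tasks can be made solvable at once, except those whose solutions, together with data that can be generated, reveal forbidden information.

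\section{One Axiom.}

\subsection{Sentences: One Suffices.}

Let $h$ enumerate without repetition the strings outside the tree $D$, and put $A\beta=\beta\circ h$. This map is linear, preserves $\lambda$, and maps the finite sets onto the finite sets. Call $\alpha$ a \trm{root} if
\[\forall X\,\forall k\ \exists n{\ge}k\ \exists\beta\ (\beta\mbox{ is random}\ \wedge\ A^n\beta=\alpha\ \wedge\ X\lt\beta).\]
Let R be the sentence ``a root exists''.

\begin{thr}\label{one}
$\IP+{\rm R}$ proves \PC, and in it every sentence is effectively equivalent to an arithmetical one. Every countable model of PA is the integer part of a model of $\IP+{\rm R}$.
\end{thr}

\begin{lem}\label{root}
\IP\ implies the following for each root $\alpha$. It is random, and its finite variants are roots. For every $n$ there is $\beta$ with $A^n\beta=\alpha$, and each such $\beta$ is a root.
\end{lem}

\paragraph{Proof.}
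$A^n$ preserves randomness. A finite change in $A^n\beta$ can be made by a finite change in $\beta$. If $A^m\gamma=\alpha$ with $m\ge n$, then $A^{m-n}\gamma$ is a preimage of $\alpha$ under $A^n$. This proves all but the last claim.

If $A\gamma$ is finite, then $\gamma$ is a finite variant of a subset of $D$, so is finite by Lemma~\ref{thin}. By induction the same holds for $A^n$. Now let $A^n\beta=\alpha$. Given $X,k$, take $m\ge n+k$ and a random $\gamma$ computing $X$ with $A^m\gamma=\alpha$. Then $A^n(A^{m-n}\gamma+\beta)=\emptyset$, so $A^{m-n}\gamma$ is a finite variant of $\beta$. A finite change in $\gamma$ makes it equal to $\beta$. \qed

\paragraph{Proof of Theorem~\ref{one}.}
Each $X$ is computable from a root $\beta$, and $\beta=A\gamma$ for a root $\gamma$. Let the $n$-th bit of $\pi(\gamma)$ be the parity of $\gamma$ over all strings of length $n$. At each length $A$ leaves some string unread, namely any member of $D$. So $\gamma\mapsto A\gamma\oplus\pi(\gamma)$ preserves $\lambda$, and $\beta\oplus\pi(\gamma)$ is random. This is \PC.

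For each formula $\f(X_1,\dots,X_r)$ we construct an arithmetical $\f^*$ such that, for all roots $\alpha$ and all indices with $\Phi_{e_i}(\alpha)$ total,
\[\f(\Phi_{e_1}(\alpha),\dots,\Phi_{e_r}(\alpha))\ \leftrightarrow\ \f^*(\alpha,e_1,\dots,e_r).\]
Atomic formulas, connectives and number quantifiers are immediate. Let $\f=\exists Y\psi$. By Lemma~\ref{root} and the inductive hypothesis, the left side is equivalent to
\[\exists n,e\ \exists\beta\ (A^n\beta=\alpha\wedge\chi(\beta)).\]
Here $\chi(\beta)$ says that $\Phi_e(\beta)$ is total and $\psi^*(\beta,e'_1,\dots,e'_r,e)$ holds, where $e'_i$ is an index of $\Phi_{e_i}\circ A^n$.

Let $p(\alpha)$ be the probability of $\chi(\beta)$ when the bits of $\beta$ read by $A^n$ are fixed by $A^n\beta=\alpha$ and the others are coin flips. It is arithmetical in $\alpha,n,e,e_1,\dots,e_r$. Apply the 0--1 law in each fibre of $A^n$, and then Fubini's theorem. For $\lambda$-a.e.\ $\beta$ we get
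\[p(A^n\beta)>0\ \leftrightarrow\ \chi(\beta+F)\mbox{ for some finite $F$ with $A^nF=\emptyset$}.\]
Preimages of $\alpha$ under $A^n$ exist, and all of them are random. By Lemma~\ref{ex} they all satisfy this equivalence. So one of them satisfies $\chi$ iff $p(\alpha)>0$. We take $\f^*=\exists n,e\,(p(\alpha)>0)$.

A sentence $\f$ is thus equivalent to $\f^*(\alpha)$ for each root $\alpha$. If it holds, then $\lambda(\f^*)>0$, since roots are random. If $\lambda(\f^*)>0$, a finite variant of a root satisfies $\f^*$, so $\f$ holds. Hence R gives $\f\leftrightarrow\lambda(\f^*)>0$.

Let $N$ be a countable model of PA, and let $n_0,n_1,\dots$ be cofinal in it. Theorem~\ref{main}(b,c) provides a permitted random $\alpha_0\subset N$. Apply Lemma~\ref{poss}(a) to the pair $(A^n\beta,\beta)$ with $\beta$ uniform. It shows that $\ps_\beta(\beta\mbox{ is random}\wedge A^n\beta=\alpha)$ holds for $\lambda$-a.e.\ $\alpha$, and so for every permitted random $\alpha$. Lemma~\ref{real} now gives successively permitted random sets $\alpha_{k+1}$ with $A^{n_k}\alpha_{k+1}=\alpha_k$. They generate a model of \IP\ with root $\alpha_0$. \qed

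\subsection{Free Variables: None Does.}

\begin{thr}\label{many}
If $\tau$ is a sentence and $\IP+\tau$ has an $\omega$-model, then it has one in which \PL\ fails.
\end{thr}

So, by Theorem~\ref{main}(d), no finite extension of $\IP+\PC$ with an $\omega$-model collapses the hierarchy to $\Delta^1_1$. The reason is that no data ever settle what may exist alongside a random sequence. Infinitely many mutually exclusive possibilities always remain. In this subsection the integers are standard.

\begin{lem}\label{split}
There is an arithmetical $\chi(\alpha,Y,i,w)$ with the following properties.

(a) For $w\ne w'$, no permitted $(\alpha,Y,Y')$ satisfies both $\chi(\alpha,Y,i,w)$ and $\chi(\alpha,Y',i,w')$.

(b) For each permitted $(\alpha,Z)$ with $\alpha$ random, there is $i$ such that $\ps_Y\chi(\alpha,Z,i,w)$ holds for all $w$.
\end{lem}

\paragraph{Proof.}
The idea is to choose $Y$ first and then steer the coins producing $\alpha$, so that $Y$ appears to predict $\alpha$ up to an unguessable shift.

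\emph{Unguessable values.} Cut $Y$ into consecutive blocks $Y^1,Y^2,\dots$, and read the $b$-bit block $Y^b$ as an element of the field $\mathbb F_b$ of size $2^b$. Read an integer $w$ in $\mathbb F_b$ through its $b$ lowest binary digits. Let $(r_b)$ be a computable list of the rationals in $(0,1)$, each occurring infinitely often. Simulate the universal algorithm until the runs that have printed block $b$ have probability above $r_b$. In the manner of \cite{fi}, let $z(b)$ be a value of this block that is least probable among those runs.

Let $s_b$ be the probability that block $b$ is ever printed; it decreases to $\M(\W)$. If $r_b<\M(\W)$, then $z(b)$ is defined and
\[\M\{Y:Y^b=z(b)\}\le2^{-b}+s_b-r_b.\]
This is arbitrarily small for suitable large $b$. Choose an infinite arithmetical $K\subset{\rm dom}\,z$ over which these measures have a finite sum. By the Borel--Cantelli lemma,
\begin{equation}\label{guess}
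\mbox{no permitted $Y$ has $Y^b=z(b)$ for infinitely many $b\in K$.}
\end{equation}
Let $b_0,b_1,\dots$ be a computable enumeration of ${\rm dom}\,z$ without repetition.

\emph{Labels.} Fix $i$ and write $\Phi_i(\rho)=(\alpha_\rho,Z_\rho)$. Put $n_0=0$. Given $n_t$, search for $n_{t+1}>n_t$ and functions $\xi_t,\eta_t:\W\to\mathbb F_{b_t}$, depending only on the first $n_{t+1}$ bits, such that:
\begin{itemize}
\item $\xi_t$ is exactly uniformly distributed on each cylinder of length $n_t$;
\item $\lambda(G_t)>0.99$, where $G_t$ consists of those $\rho$ on which $\Phi_i$ prints enough of $\alpha_\rho$ to evaluate $\eta_t$, and this value equals $\xi_t(\rho)$.
\end{itemize}
These conditions are r.e. Let $E$ be the class of $\rho$ with $\Phi_i(\rho)$ infinite and $\alpha_\rho$ random. We claim that all searches succeed if $\lambda(E)>0.99$.

On the part of $E$ in each cylinder of length $n_t$, the distribution of $\alpha_\rho$ has no atoms, by Lemma~\ref{cons}(c). Label the strings of a large length by independent uniform elements of $\mathbb F_{b_t}$. By Chebyshev's inequality, some labelling $\eta_t$ splits each of these finitely many distributions into parts as nearly equal as we wish. Thus $\eta_t(\alpha_\rho)$ splits $E$, within each cylinder, into parts of measure at most $2^{-n_t-b_t}+\varepsilon$. Approximate them by disjoint clopen classes, then trim and pad these to measure exactly $2^{-n_t-b_t}$. The resulting $\xi_t$ agrees with $\eta_t(\alpha_\rho)$ on all but an arbitrarily small portion of $E$. This proves the claim.

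\emph{Averages.} Suppose all searches for $i$ succeed. The indicators $1_{G_t}$ with $b_t\in K$ have a weak limit point $f$ in $L^2(\lambda)$. Since $0\le f\le1$ and $\int f\ge0.99$, we have $\lambda\{f>1/2\}\ge0.98$. Choose $t_0<t_1<\cdots$ with $b_{t_k}\in K$ such that the functions $g_k=1_{G_{t_k}}-f$ satisfy $|\int g_jg_k|<2^{-k}$ for $j<k$. Then $\int(g_0+\dots+g_{n-1})^2=O(n)$. So the averages of the $g_k$ tend to 0 $\lambda$-a.e.\ along perfect squares $n$, and by boundedness along all $n$. Hence for $\lambda$-a.e.\ $\rho$ the set $\{k:\rho\in G_{t_k}\}$ has density $f(\rho)$.

To fix the choices, code each indicator by a point of $\W$ listing the binary digits of its integrals over cylinders. Get $f$ from the leftmost limit point of the codes, and take each $t_k$ least possible. Then $t_k$ is an arithmetical function of $i,k$.

Let $\chi(\alpha,Y,i,w)$ say that all searches for $i$ succeed and that
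\begin{equation}\label{pred}
\eta_t(\alpha)=Y^{b_t}+w\,z(b_t)
\end{equation}
holds at $t=t_k$ for a set of $k$ of lower density above $1/2$.

(a) Two such sets of $k$ have an infinite intersection. So $Y^b-Y'^{\,b}=(w'-w)z(b)$ in $\mathbb F_b$ for infinitely many $b\in K$. For large $b$ the factor $w'-w$ is nonzero. Dividing by it, we compute from $(Y,Y')$ a sequence contradicting (\ref{guess}).

(b) The pairs $(\alpha,Z)$ with $\alpha$ random for which no $i$ works form an arithmetical class $B$. We show that it is negligible. Otherwise, by the density theorem, some $i$ has $\Phi_i(\rho)\in B$ with probability above $0.99$. All searches for this $i$ succeed.

Fix $w$ and consider the following probabilistic algorithm. Choose $Y$ uniformly. Build $\rho$ in segments, choosing $\rho_{[n_{t+1}]}$ uniformly among the extensions of $\rho_{[n_t]}$ with $\xi_t(\rho)=Y^{b_t}+w\,z(b_t)$. Output $(\Phi_i(\rho),Y)$.

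The prescribed value of $\xi_t$ is uniform and independent of $\rho_{[n_t]}$, since block $b_t$ has not been used before. So $\rho$ is uniformly distributed. Equation (\ref{pred}) holds for $\alpha_\rho$ whenever $\rho\in G_t$. Thus $\chi(\alpha_\rho,Y,i,w)$ holds almost surely on the event that $\Phi_i(\rho)\in B$ and $f(\rho)>1/2$. By Lemma~\ref{poss}(a), so does $\ps_Y\chi(\alpha_\rho,Z_\rho,i,w)$.

This last property depends on $\rho$ and not on $Y$. So for $\lambda$-a.e.\ $\rho$ in that event it holds for all $w$ at once. The event has probability above $0.97$, which contradicts the definition of $B$. \qed

\paragraph{Proof of Theorem~\ref{many}.}
We may assume that $\tau$ holds in an $\omega$-model of $\IP+\PL$. By Theorem~\ref{main}(a), it then follows from \IP, a true arithmetical sentence, and finitely many instances of \PL. We build a model of these at random.

Let $\omega=(X_0,\rho_0,\rho_1,\dots)$ be uniform. Schedule computably the tasks for our finitely many formulas $\f$, with all values of their number variables, as in the proof of Theorem~\ref{main}(b). At stage $j$ suppose that $X=\Phi_e(X_i)$ is total and $\ps_Y\f(X,X_j)$ holds. Then use $\rho_j$ to draw $Y$ from the conditional distribution, given $(X,Z)=(X,X_j)$, of the restriction of $\M$ to $\f$. In all other cases let $Y=\emptyset$. Put $X_{j+1}=X_j\oplus Y$.

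On the class $\ps_Y\f$, the marginal of this restriction has the same null classes as $\M$ (see the proof of Lemma~\ref{poss}). By induction, the draws are almost surely defined and satisfy $\f$, and the distribution of each $X_j$ is absolutely continuous with respect to $\M$. So the chain almost surely generates a model $\cS_\omega$ of $\IP+\tau$.

Next we check that $X_j$ is arithmetical in $\omega$ \emph{uniformly} in $j$, up to a null class. Conditional probabilities are limits of ratios of arithmetical measures. So, if we sample by inverting the distribution function, the step $(j,X_j,\rho_j)\mapsto X_{j+1}$ is arithmetical. Apply regularity for $\M\otimes\lambda$ to all its bits, with summable errors. This gives an arithmetical oracle $O$ and uniformly $O$-effectively closed classes $C_k$, of full measure together, such that on $C_k$ one algorithm computes the step from $O$ and $k$. Almost surely each $(X_l,\rho_l)$ lies in some $C_{k_l}$. So $X_j$ is described by one arithmetical formula. It asserts that there are $k_0,\dots,k_{j-1}$ for which the successive computations are total, have inputs in the respective classes $C_{k_l}$, and end with $X_j$.

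Therefore the probability $p(i,w)$ that some $Y\in\cS_\omega$ satisfies $\chi(X_0,Y,i,w)$ is an arithmetical function of $i,w$. By Lemma~\ref{split}(a), $\sum_wp(i,w)\le1$. Let $w_i$ be least with $p(i,w_i)<2^{-i-2}$. The formula
\[\psi(\alpha,Y)=\exists i\,\chi(\alpha,Y,i,w_i)\]
is arithmetical. With probability at least $1/2$, no $Y\in\cS_\omega$ satisfies $\psi(X_0,Y)$. But by Lemma~\ref{poss}(a,b), $\ps_Y\chi(\alpha,Z,i,w_i)\to\ps_Y\psi(\alpha,Z)$ holds a.e. So Lemma~\ref{split}(b) gives $\ps_Y\psi(X_0,Z)$ for every $Z\in\cS_\omega$, almost surely. Thus \PL\ fails for $\psi$ in some model $\cS_\omega$ of $\IP+\tau$. \qed

\section{The Plenitude Postulate.}

Together, \IP\ and \PL\ amount to the single equivalence (\ref{swap}). In words: {\em a task has a solution exactly when no existing data give its solutions zero a priori probability.} It is akin in spirit to the maximality principles of set theory \cite{ham}, with probability in the place of forcing. We end with some comparisons.

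\begin{enumerate}
\item \PL\ describes a different world than IM or R. The last proof applies also to the chain $X_{j+1}=X_j\oplus\rho_j$, which generates an internal model. All $\omega$-models of IM have the same theory, so they all violate \PL. By Theorems~\ref{one} and~\ref{many}, so do those of $\IP+{\rm R}$. Instances of \PL\ are $\Pi^1_2$, so Levin's axioms leave sentences with only two set quantifiers undecided.

\item \PL\ makes no arbitrary choice. IM prescribes how the world was generated, and R names a particular map. \PL\ uses only the measure already present in \IP. By Theorem~\ref{main}(d), any route from $\IP+\PC$ to the collapse leads to it.

\item \PL\ grants what dice can do. By Lemma~\ref{poss}(c), it gives a path through every tree of positive measure, and a sequence random relative to any given one. \IP\ still denies a path through $D$, and a completion of PA.

\item \PL\ locates the remaining incompleteness. By Theorem~\ref{main}(a,b), each completion of PA extends to exactly one completion of $\IP+\PL$. So new axioms can reduce every question of second-order arithmetic to a question about integers, without prejudging any of the latter. What is left is the task that \cite{fi} shows to be forbidden.
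\end{enumerate}

We have not decided whether IM itself is equivalent over \IP\ to a single sentence, such as one of the axioms on ``primal'' sequences suggested in \cite{L22}.

\end{document}
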